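# Modal logics of infinitary unification type

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open problem whether a normal modal logic can have infinitary unification type, and the expected answer was no. We construct continuum many such logics, all extending the provability logic GL. One of them is the logic of finite strict partial orders in which every point begins a unique longest chain. This logic is decidable, as is its admissibility problem. We also give a finitely axiomatizable example with four modalities.

## 1. The problem and the results

A *unifier* of a formula $\varphi$ in a logic $L$ is a substitution $\sigma$ with $L\vdash\sigma\varphi$. Substitutions move finitely many variables. The language may also contain *parameters*, which are atoms fixed by all substitutions.

We write $\sigma\le\tau$, and call $\sigma$ an *instance* of $\tau$, if some substitution $\lambda$ satisfies $L\vdash\sigma(p)\leftrightarrow\lambda(\tau(p))$ for all variables $p$ of $\varphi$. A set of unifiers is *complete* if every unifier is an instance of one of its members. A *basis* is a complete set of pairwise incomparable unifiers. A basis exists exactly when every unifier lies below a maximal one. It then consists of one representative of each equivalence class of maximal unifiers.

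A logic is *nullary* if some unifiable formula has no basis. Otherwise it is *unitary* if all bases of unifiable formulas are singletons, *finitary* if they are finite but not all singletons, and *infinitary* if some basis is infinite.

### Previous results

Ghilardi proved that intuitionistic logic, K4, S4 and GL are finitary [8, 9], and found nullary intermediate logics [10]. S5 is a standard unitary example. Jeřábek proved that K is nullary [11], and Beklemishev proved the same for the polymodal provability logic GLP [2].

No example of the remaining type was known. Dzik, Kost and Wojtylak [6] showed that no locally tabular intermediate logic is infinitary, and wrote:

> "No (modal or intermediate) logic with infinitary unification has been found so far and it is expected that no such logic exists."

I know of no later example. This paper refutes that expectation for modal logics, including transitive unimodal ones. The case of intermediate logics is not settled here.

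### New results

In a finite strict partial order $(W,R)$, a point $x$ *sees* $y$ if $xRy$. The *height* $h(x)$ is the number of steps in a longest $R$-chain starting at $x$.

For $D\subseteq\omega$, a *$D$-frame* is a finite strict partial order in which

$$\text{for each }k\in D,\text{ every point of height }k+1\text{ sees exactly one point of height }k.$$

Let $L_D$ be the logic of all $D$-frames. It is a normal extension of GL with the finite model property.

**Theorem A.** *The logics $L_D$ are pairwise distinct. The following hold both with and without parameters.*

1. *In every $L_D$, every unifiable formula has a basis.*
2. *If $D$ is infinite, then $L_D$ is infinitary, and some formula in one variable has an infinite basis. If $D$ is finite, then $L_D$ is finitary.*
3. *If $D$ is ultimately periodic, for example $D=\omega$, then theoremhood, unifiability and admissibility of rules in $L_D$ are decidable.*

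**Theorem B.** *There is a finitely axiomatizable normal logic with four modalities that has the finite model property and is infinitary (without parameters).*

### Method

The starting point is Beklemishev's analysis of $[1]p$ in GLP. He proves a reduction property: $\vdash[1]\psi$ iff $\vdash Q_k(\psi)$ for some $k$, where each $Q_k(p)$ has a most general unifier. One unification problem thus splits into infinitely many simple ones, which variable-free formulas tell apart. Jeřábek's treatment of $p\to\Box p$ is an earlier argument of this kind. In both cases the result is an unbounded increasing chain of unifiers.

We use a reduction property whose cases are indexed by *exact* heights, so that the unifiers form an antichain (Section 3). We must then exclude nullary behaviour for all formulas. We do so by proving that every chain of unifiers has an upper bound (Section 4). That proof adapts Ghilardi's connection between projective unifiers and the extension of models by a new root [9].

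## 2. Preliminaries

For a Kripke model $M$ and a substitution $\sigma$, let $M^\sigma$ be the model on the same frame in which $p$ holds where $\sigma(p)$ holds in $M$. Then $M^\sigma,x\models\psi$ iff $M,x\models\sigma\psi$. Also $(M^\sigma)^\theta=M^{\sigma\theta}$, where $(\sigma\theta)(p)=\sigma(\theta(p))$. We say that $\theta$ *fixes* $M$ if $M^\theta=M$.

Let $L$ be the logic of a class of frames, and let $M,N$ range over models on these frames.

* **(F1)** If $\sigma\le\tau$, then every $M^\sigma$ agrees on the atoms of $\varphi$ with some $N^\tau$ on the same frame. Take $N=M^\lambda$.
* **(F2)** If $\theta$ fixes every $M^\sigma$, then $L\vdash\sigma(p)\leftrightarrow\sigma(\theta(p))$ for every variable $p$. Hence $\sigma\le\theta$.

Some authors define $\le$ by requiring the equivalences for all variables. This choice can affect unification types [1]. Our theorems hold under either convention, since (F1) and (F2) do.

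A *$D$-model* is a model on a $D$-frame. Generated submodels of $D$-models are $D$-models. The formula

$$d_k=\Diamond^k\top\wedge\Box^{k+1}\bot$$

holds exactly at the points of height $k$.

A *join* of finitely many rooted $D$-models is their disjoint union together with a new root that sees all the old points. The valuation at the new root is arbitrary, and truth at old points is unchanged. In a rooted model, the root is the only point of greatest height. This gives:

* **(J)** A join is a $D$-model unless the greatest height of the old roots belongs to $D$ and is attained by at least two of them.

The formula $d_{k+1}\to\Box(d_k\to p)\vee\Box(d_k\to\neg p)$ belongs to $L_D$ if $k\in D$. If $k\notin D$, it fails on the join of two chains of height $k$, which is a $D$-frame. So the logics $L_D$ are pairwise distinct.

## 3. A reduction property that yields an antichain

Put $s=p\vee q$ and

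$$\delta=\neg(p\wedge q)\ \wedge\ (s\to\Box\neg s)\ \wedge\ (\Diamond p\wedge\Diamond q\to\Diamond\Diamond s).$$

**Lemma 1.** *Every unifier $\sigma$ of $\delta$ in $L_D$ satisfies one of the following conditions:*

* $(a)$ $L_D\vdash\neg\sigma q$;
* $(b)$ $L_D\vdash\neg\sigma p$;
* $(c_k)$ $L_D\vdash\sigma s\leftrightarrow d_k$, *where $k\in D$.*

*Proof.* Suppose $(a)$ and $(b)$ fail. Take any rooted $D$-models $N_1,N_2$ whose roots satisfy $\sigma p$ and $\sigma q$ respectively. By the second conjunct of $\delta$, no other point of these models satisfies $\sigma s$. The root of their join therefore satisfies

$$\Diamond\sigma p\wedge\Diamond\sigma q\wedge\neg\Diamond\Diamond\sigma s.\tag{1}$$

So the join is not a $D$-model. By (J), the two roots have the same height $k\in D$. Since $N_1$ and $N_2$ were arbitrary, every point of a $D$-model that satisfies $\sigma s$ has this height $k$.

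Suppose that $\sigma s$ fails at the root of some rooted $D$-model of height $k$. Add a new root to obtain a $D$-model $N_3$ of height $k+1$. No point of $N_3$ satisfies $\sigma s$. By (J), the join of $N_1,N_2,N_3$ is a $D$-model. Its root satisfies (1), a contradiction. Thus $(c_k)$ holds. ∎

**Proposition 2.** *The following substitutions form a basis for $\delta$ in $L_D$:*

$$
\begin{array}{lll}
\mu_a:& p\mapsto p\wedge\Box\neg p,& q\mapsto\bot;\\
\mu_b:& p\mapsto\bot,& q\mapsto q\wedge\Box\neg q;\\
\nu_k:& p\mapsto d_k\wedge p,& q\mapsto d_k\wedge\neg p\qquad(k\in D).
\end{array}
$$

*Proof.* Clearly $\mu_a$ and $\mu_b$ unify $\delta$, and $\nu_k$ unifies its first two conjuncts. A point satisfying $\Diamond\nu_kp\wedge\Diamond\nu_kq$ sees two distinct points of height $k$. As $k\in D$, its height is at least $k+2$, so it satisfies $\Diamond\Diamond d_k$. Hence $\nu_k$ unifies the third conjunct too.

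If a unifier $\sigma$ satisfies $(a)$, $(b)$ or $(c_k)$, then $\mu_a$, $\mu_b$ or $\nu_k$, respectively, fixes every $M^\sigma$. By Lemma 1 and (F2), the set is complete.

Each condition of Lemma 1 is inherited by instances. Each listed substitution satisfies its own condition and no other, as one checks on finite chains. So the substitutions are pairwise incomparable. ∎

**Corollary 3.** *If $D$ is infinite, some formula in one variable has no finite complete set of unifiers in $L_D$.*

*Proof.* Let $\ell=\Diamond(\Box\bot\wedge r)$, and define $\varepsilon$ by

$$\varepsilon p=r\wedge\Diamond\top\wedge\ell,\qquad \varepsilon q=r\wedge\Diamond\top\wedge\neg\ell.$$

For $k\in D\setminus\{0\}$ put $\rho_k(r)=d_k\vee(\Box\bot\wedge r)$. Up to equivalence, $\rho_k\varepsilon$ sends $p$ to $d_k\wedge\ell$ and $q$ to $d_k\wedge\neg\ell$. These are obtained from $\nu_kp$ and $\nu_kq$ by substituting $\ell$ for $p$, so $\rho_k$ unifies $\varepsilon\delta$. Moreover, $\rho_k\varepsilon$ satisfies $(c_k)$ and no other condition of Lemma 1.

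If $\tau$ unifies $\varepsilon\delta$, then $\tau\varepsilon$ satisfies one of those conditions. Whenever $\rho_k\le\tau$, that condition passes to $\rho_k\varepsilon$. Hence $\tau$ lies above at most one $\rho_k$. ∎

## 4. Every chain of unifiers has an upper bound

Fix $D$ and an arbitrary formula $\varphi$, treating $\Diamond$ as an abbreviation. Let $\Sigma$ be the set of all $\psi$ such that $\Box\psi$ is a subformula of $\varphi$.

### 4.1. Labels and profiles

An *assignment* is a truth assignment to the atoms of $\varphi$. Given $b\subseteq\Sigma$ and an assignment $a$, evaluate subformulas $\chi$ of $\varphi$ propositionally, taking $\Box\psi$ to be true iff $\psi\in b$. Write $(b,a)\models\chi$ if $\chi$ comes out true, and put

$$b\cdot a=\{\psi\in b:(b,a)\models\psi\}.$$

For a point $x$ of a $D$-model, let $a(x)$ be its assignment, and put

$$b(x)=\{\psi\in\Sigma:x\models\Box\psi\},\qquad t(x)=\{\psi\in\Sigma:x\models\psi\wedge\Box\psi\}.$$

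Then $x\models\chi$ iff $(b(x),a(x))\models\chi$, and $t(x)=b(x)\cdot a(x)$. The *label* of $x$ is $(h(x),t(x))$.

A *profile* is any set $S\subseteq\omega\times\mathcal P(\Sigma)$. We write $S_k=\{t:(k,t)\in S\}$. For a finite nonempty profile $Z$, put

$$h(Z)=1+\max\{k:(k,t)\in Z\},\qquad b(Z)=\bigcap\{t:(k,t)\in Z\}.$$

Put also $h(\varnothing)=0$ and $b(\varnothing)=\Sigma$. A finite profile $Z$ is *joinable* if it is empty, or its greatest height is not in $D$, or exactly one of its labels has that height.

The next two facts follow from transitivity, the definition of a $D$-frame, and (J).

* **(L1)** If $Z$ is the set of labels of the successors of a point $x$ in a $D$-model, then $Z$ is joinable, $h(x)=h(Z)$ and $b(x)=b(Z)$.
* **(L2)** Let $Z$ be joinable. For each $z\in Z$, take one rooted $D$-model with root label $z$. Any join of these models is a $D$-model, and its root $x$ has $h(x)=h(Z)$ and $b(x)=b(Z)$.

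Call a profile $S$ *closed* if, for every joinable $Z\subseteq S$ and every truth assignment $c$ to the parameters of $\varphi$, some assignment $a$ extending $c$ satisfies

$$(b(Z),a)\models\varphi\qquad\text{and}\qquad(h(Z),\,b(Z)\cdot a)\in S.\tag{2}$$

Since joinable profiles are finite, the union of a nonempty chain of closed profiles is closed.

For a unifier $\sigma$ of $\varphi$, let $S(\sigma)$ be the set of all labels occurring in the models $M^\sigma$, where $M$ ranges over $D$-models.

**Lemma 4.** *The profile $S(\sigma)$ is closed. If $\sigma\le\tau$, then $S(\sigma)\subseteq S(\tau)$.*

*Proof.* The second claim follows from (F1).

For the first, let $Z\subseteq S(\sigma)$ be joinable and let $c$ be given. For each $z\in Z$, choose a rooted $D$-model $N_z$ such that the root of $N_z^\sigma$ has label $z$. Let $N$ be a join of the $N_z$ with parameter values $c$ at its root $x$. Then $N^\sigma$ is a join of the $N_z^\sigma$. By (L2), its frame is a $D$-frame, so $N^\sigma,x\models\varphi$. By (L2) again, the assignment of $x$ in $N^\sigma$ satisfies (2). ∎

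### 4.2. Stabilization

A profile $S$ is *$n$-stable* if $S_k=S_n$ for all $k\ge n$. The next lemma rests on the fact that models of pairwise distinct heights can always be joined.

**Lemma 5.** *Every closed profile $S$ is contained in a closed profile that is $n$-stable for some $n$. If $D$ is finite, any $n$ greater than all members of $D$ works.*

*Proof.* Let $T$ be the set of those $t$ that belong to infinitely many $S_k$. Since $\mathcal P(\Sigma)$ is finite, there is an $n$ such that $S_k\subseteq T$ for all $k\ge n$. Put

$$S'=S\cup\{(k,t):k\ge n,\ t\in T\}.$$

This profile is $n$-stable. To see that it is closed, let $Z\subseteq S'$ be joinable and let $c$ be given. If all heights in $Z$ are below $n$, then $Z\subseteq S$, and closedness of $S$ applies.

Otherwise, replace each $(k,t)\in Z$ with $k\ge n$ by a label $(k',t)\in S$ with $k'\ge n$, choosing the new heights pairwise distinct. The definition of $T$ allows this. The resulting profile $Z'\subseteq S$ has exactly one label of greatest height, so it is joinable. Also $b(Z')=b(Z)$, and both $h(Z)$ and $h(Z')$ exceed $n$.

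Since $S$ is closed, some $a$ extending $c$ satisfies

$$(b(Z),a)\models\varphi\qquad\text{and}\qquad b(Z)\cdot a\in S_{h(Z')}\subseteq T=S'_{h(Z)}.$$

This is (2) for $S'$.

If $D$ is finite and $n$ exceeds its members, repeat the argument with $T=\bigcup_{k\ge n}S_k$. The new heights need not be distinct now: $Z'$ is joinable because its greatest height is not in $D$. ∎

### 4.3. From profiles to unifiers

An *$S$-model* is a $D$-model in which $\varphi$ holds everywhere and all labels belong to $S$. The next lemma is a case of Ghilardi's projectivity criterion [9], with parameters allowed. We prove it directly from the de Jongh–Sambin fixed point theorem [4, Chapter 8], in the following form.

> If $q_1,\dots,q_m$ occur in $\Phi_1,\dots,\Phi_m$ only within the scope of $\Box$, then there are formulas $\theta_i$ in the remaining atoms such that $\mathrm{GL}\vdash\theta_i\leftrightarrow\Phi_i(\vec\theta/\vec q)$ for all $i$.

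This follows from the one-variable theorem by eliminating the $q_i$ one at a time.

**Lemma 6.** *If $S$ is closed and $n$-stable, then $\varphi$ has a unifier $\theta_S$ that fixes every $S$-model. Consequently, $\sigma\le\theta_S$ for every unifier $\sigma$ with $S(\sigma)\subseteq S$.*

*Proof.* For $j\le n$ and $b\subseteq\Sigma$, call an assignment $a$ *allowed for $(j,b)$* if $(b,a)\models\varphi$ and $b\cdot a\in S_j$. Define an assignment $\operatorname{rep}(j,b,a)$ as follows. If $a$ is allowed, take $a$. Otherwise, choose an allowed assignment with the same parameter values as $a$. If there is none, take $a$.

Let $p_1,\dots,p_m$ be the variables of $\varphi$, and let $q_1,\dots,q_m$ be fresh. Write $\psi'$ for $\psi(\vec q/\vec p)$. The function $\operatorname{rep}$ has a finite domain. So there is a Boolean combination $\Phi_i$ of the atoms of $\varphi$, the formulas $d_0,\dots,d_{n-1}$, and the formulas $\Box\psi'$ for $\psi\in\Sigma$, which holds at a point $x$ exactly when

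$$\operatorname{rep}\bigl(\min(h(x),n),\ \{\psi\in\Sigma:x\models\Box\psi'\},\ a(x)\bigr)$$

makes $p_i$ true. The $q$'s occur in $\Phi_i$ only under $\Box$. Take fixed points $\theta_i$, and let $\theta=\theta_S$ send $p_i$ to $\theta_i$ and fix all other variables. In every $D$-model $M$, the fixed point equations give

$$a_{M^\theta}(x)=\operatorname{rep}\bigl(\min(h(x),n),\ b_{M^\theta}(x),\ a_M(x)\bigr).\tag{3}$$

We show by induction on $h(x)$ that, in $M^\theta$, the point $x$ satisfies $\varphi$ and has its label in $S$. By the induction hypothesis and (L1), the labels of its successors form a joinable $Z\subseteq S$ with $h(Z)=h(x)$ and $b(Z)=b_{M^\theta}(x)$. By closedness and stability, some assignment allowed for $(\min(h(x),n),b(Z))$ has the parameter values of $x$. So the assignment (3) is allowed, which completes the induction. Thus $\theta$ is a unifier.

Now let $M$ be an $S$-model, and suppose inductively that $M$ and $M^\theta$ agree at all successors of $x$. Then $b_{M^\theta}(x)=b_M(x)$, so $a_M(x)$ is allowed. By (3), the models agree at $x$. Hence $\theta$ fixes $M$.

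Finally, if $S(\sigma)\subseteq S$, then every $M^\sigma$ is an $S$-model, and (F2) gives $\sigma\le\theta$. ∎

### 4.4. Proof of Theorem A

*Part 1.* Let $\mathcal C$ be a nonempty chain of unifiers of $\varphi$. By Lemma 4, the profiles $S(\sigma)$ for $\sigma\in\mathcal C$ form a chain of closed profiles, so their union is closed. By Lemma 5, the union is contained in a closed stable profile $S$. By Lemma 6, the unifier $\theta_S$ is an upper bound of $\mathcal C$. Zorn's lemma now shows that every unifier lies below a maximal one.

*Part 2.* For infinite $D$, combine Part 1 with Corollary 3.

For finite $D$, fix $n$ greater than all its members. For each $\varphi$ there are only finitely many closed $n$-stable profiles $S$. By Lemmas 4–6, the corresponding $\theta_S$ form a complete set. By Proposition 2, the logic is not unitary.

*Part 3.* A rule $\varphi/\psi$ is *admissible* if every unifier of $\varphi$ unifies $\psi$. Several premises can be replaced by their conjunction. Replacing $\varphi$ by $\varphi\wedge(\Box\psi\to\Box\psi)$, we may assume that $\psi\in\Sigma$.

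Call $S$ *supported* if each of its labels has the form $(h(Z),b(Z)\cdot a)$, where $Z\subseteq S$ is joinable and $(b(Z),a)\models\varphi$. We claim that $\varphi/\psi$ is not admissible iff

$$\text{some closed supported profile contains a label }(k,t)\text{ with }\psi\notin t.\tag{4}$$

If $\sigma$ unifies $\varphi$ but not $\psi$, then $S(\sigma)$ witnesses (4), by Lemma 4 and (L1).

Conversely, let $S$ witness (4). By (L2) and induction on height, each label of $S$ is the root label of a rooted $S$-model. Hence $\psi$ fails somewhere in an $S$-model $M$. Lemmas 5 and 6 give a unifier of $\varphi$ that fixes $M$, and it cannot unify $\psi$. This proves the claim.

Represent $S$ by the finitely many sets $\{k:(k,t)\in S\}$ for $t\subseteq\Sigma$, and represent $Z$ in the same way. If $D$ is ultimately periodic, (4) then becomes a monadic second-order sentence about $(\omega,<)$, computable from the rule. The truth of such sentences is decidable by Büchi's theorem [5].

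Finally, $\psi$ is a theorem iff $\top/\psi$ is admissible, and $\varphi$ is unifiable iff $\varphi/\bot$ is not admissible. ∎

## 5. A finitely axiomatizable example

In this section there are no parameters. The diamonds are $\mathsf P,\mathsf F,\langle1\rangle,\langle2\rangle$, with dual boxes $\mathsf H,\mathsf G,[1],[2]$. Put $\mathsf E\psi=\mathsf P\psi\vee\psi\vee\mathsf F\psi$ and $\mathsf A\psi=\neg\mathsf E\neg\psi$. Throughout, $i\in\{1,2\}$ and $j\in\{0,1,2\}$.

For $k\ge1$, the frame $\mathfrak F_k$ has points $(j,x)$ with $1\le x\le k$. We call $j$ the *row* and $x$ the *position*.

* $\mathsf P\psi$ holds at $(j,x)$ iff $\psi$ holds at $(j,y)$ for some $y<x$.
* $\mathsf F\psi$ holds at $(j,x)$ iff $\psi$ holds at $(j,y)$ for some $y>x$.
* $\langle i\rangle\psi$ holds at $(j,x)$ iff $j\in\{0,i\}$ and $\psi$ holds at $(i,y)$ for some $y\le x$.

Rows 1 and 2, the *side rows*, are generated subframes. Row $j$ is defined by the formula $e_j$, where

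$$e_0=\langle1\rangle\top\wedge\langle2\rangle\top,\qquad e_i=\langle i\rangle\top\wedge\neg\langle3-i\rangle\top.$$

Let $\Lambda$ be the logic of all the frames $\mathfrak F_k$. It has the finite model property by definition.

### 5.1. Axiomatization

**Proposition 7.** *$\Lambda$ is the least normal logic containing the following axioms.*

* **(A1)** $p\to\mathsf{GP}p$; $\ p\to\mathsf{HF}p$; $\ \mathsf{FP}p\vee\mathsf{PF}p\to\mathsf Ep$; and Löb's axiom for each of $\mathsf G,\mathsf H$.
* **(A2)** $e_0\vee e_1\vee e_2$; $\ e_j\to\mathsf Ae_j$; $\ [i]e_i$.
* **(A3)** $e_i\to(\langle i\rangle p\leftrightarrow(p\vee\mathsf Pp))$.
* **(A4)** $\mathsf P\langle i\rangle p\leftrightarrow\langle i\rangle\mathsf Pp$; $\ \langle i\rangle\mathsf Pp\to\langle i\rangle p$.
* **(A5)** $\mathsf E\langle i\rangle p\to[i]\mathsf Ep$; $\ \langle i\rangle\mathsf Ep\to\mathsf E\langle i\rangle p$.

*Proof.* The axioms are valid in every $\mathfrak F_k$ by inspection. For completeness we work in their canonical model and use the canonicity of Sahlqvist formulas [3]. Write $<$ for the relation of $\mathsf F$, $\le$ for its reflexive closure, and $R_i$ for the relation of $\langle i\rangle$.

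By (A1), the relation $<$ is transitive, its converse is the relation of $\mathsf P$, and comparability under $\le$ is an equivalence relation. Call its classes *lines*. If $\psi$ holds somewhere on a line, Löb's axioms give a *first* point of $\psi$ on that line, satisfying $\psi\wedge\neg\mathsf P\psi$. They also give a *last* point, satisfying $\psi\wedge\neg\mathsf F\psi$. Each of these is unique on the line.

Let a consistent formula hold at $z$, and let $\Gamma$ be its set of subformulas. Suppose first that $e_0$ holds at $z$, and hence on its line $W_0$. By (A5), the $R_i$-successors of points of $W_0$ form exactly one line $W_i$. By (A2), $e_i$ holds on $W_i$.

For $x\in W_0$, the set $R_i(x)$ is nonempty, and it is downward closed by (A4). The sets $\{y'\in R_i(x):y\le y'\}$, for $y\in R_i(x)$, form a chain of nonempty closed sets in the Stone topology. By compactness, we may choose a point $\pi_i(x)$ in their intersection. Then

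$$R_i(x)=\{y:y\le\pi_i(x)\}.\tag{5}$$

If $x<x'$, then (A4) gives some $y\in R_i(x')$ with $\pi_i(x)<y$. Hence $\pi_i(x)<\pi_i(x')$.

Every first or last point $y$ of a formula on $W_i$ is a value of $\pi_i$. Indeed, $y$ is the only point of $W_i$ satisfying some formula $\eta$. Let $x$ be the first point of $\langle i\rangle\eta$ on $W_0$. Then $y\le\pi_i(x)$. If $y<\pi_i(x)$, then $x$ satisfies $\langle i\rangle\mathsf P\eta$, hence $\mathsf P\langle i\rangle\eta$, contrary to its choice. So $y=\pi_i(x)$.

We can therefore choose $x_1<\dots<x_k$ in $W_0$, including $z$, such that the increasing sequences

$$(x_m)_m,\qquad(\pi_1(x_m))_m,\qquad(\pi_2(x_m))_m$$

contain all first and last points of members of $\Gamma$ on their respective lines. Copy their valuations to the three rows of $\mathfrak F_k$.

Let $(z_m)$ be one of these sequences and let $\psi\in\Gamma$. Then $\mathsf P\psi$ holds at $z_m$ iff $\psi$ holds at some $z_n$ with $n<m$. For the nontrivial direction, take $z_n$ to be the first point of $\psi$: if $n\ge m$, it would satisfy $\mathsf P\psi$. The symmetric statement holds for $\mathsf F$.

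By (5) and (A3), the truth value of $\langle i\rangle\psi$ at both $x_m$ and $\pi_i(x_m)$ is that of $\psi\vee\mathsf P\psi$ at $\pi_i(x_m)$. On $W_{3-i}$ it is false. Induction on formulas now shows that copying preserves the truth of all members of $\Gamma$.

If instead $e_i$ holds at $z$, make the same selection on its line alone, and copy it to row $i$. ∎

### 5.2. Traces

Call a relation on $\omega$ *definable* if it is first-order definable in $(\omega,<)$. By quantifier elimination [7, §3.2], every such relation is a Boolean combination of inequalities $u\le v+c$, where $c\in\mathbb Z$ and each of $u,v$ is a variable or $0$.

Let $\Gamma$ be a finite set of formulas closed under subformulas. A *letter* is a truth assignment to its variables. A model on $\mathfrak F_k$ gives a triple $(w_0,w_1,w_2)$ of words of length $k$. For $\psi\in\Gamma$, define:

* $f_{j,\psi}$, the number of positions before the first occurrence of $\psi$ in row $j$, or $k$ if there is no occurrence;
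* $l_{j,\psi}$, the position of its last occurrence in row $j$, or $0$ if there is none.

The *trace* $\mathbf t_j$ of row $j$ is the tuple consisting of $k$ and all these numbers. The trace of a side row depends only on its word, and we denote it by $\operatorname{tr}_i(w_i)$.

**Lemma 8.** *There are definable relations $C_{j,a}$, one for each row $j$ and letter $a$, with the following properties. Here all words have length $k$, and all tuples have first entry $k$.*

1. *$\operatorname{tr}_i(w)=\mathbf t_i$ iff $C_{i,w(x)}(\mathbf t_i,x)$ holds for all $1\le x\le k$.*
2. *Given side words with traces $\mathbf t_1,\mathbf t_2$, a word $w$ placed in row $0$ has trace $\mathbf t_0$ iff $C_{0,w(x)}(\mathbf t_0,\mathbf t_1,\mathbf t_2,x)$ holds for all $1\le x\le k$.*

*Proof.* Given candidate traces, a point $(j,x)$ and a letter $a$, define *presumed* truth values of members of $\Gamma$. Evaluate variables by $a$, and Boolean connectives as usual. Presume that

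* $\mathsf P\psi$ is true iff $x>f_{j,\psi}+1$;
* $\mathsf F\psi$ is true iff $x<l_{j,\psi}$;
* $\langle i\rangle\psi$ is true iff $j\in\{0,i\}$ and $x>f_{i,\psi}$.

Let $C_{j,a}$ assert the following for every $\psi\in\Gamma$, where $f=f_{j,\psi}$ and $l=l_{j,\psi}$:

* either $f<l\le k$ or $(f,l)=(k,0)$;
* if $\psi$ is presumed true, then $f<x\le l$;
* if $x\in\{f+1,l\}$, then $\psi$ is presumed true.

These conditions are definable, and the true traces satisfy them. Conversely, suppose they hold at every position. Induction on $\psi$ then shows simultaneously that its presumed values are its true values and that its two trace entries are correct. ∎

In particular, the set of all traces of row $i$ is definable: it is given by $k\ge1$ and $\forall x\in[1,k]\ \bigvee_aC_{i,a}(\mathbf t_i,x)$.

**Lemma 9.** *Every definable relation in $(\mathbf t_i,x)$ is expressed at $(i,x)$ by a modal formula, uniformly in all models on all $\mathfrak F_k$. The same holds for definable relations in $(\mathbf t_1,\mathbf t_2,x)$ at $(0,x)$.*

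*Proof.* Let $u$ be one of $0,k,f_{i,\psi},l_{i,\psi}$. In row $i$, the condition $x\le u$ is expressed, respectively, by

$$\bot,\qquad\top,\qquad\neg\psi\wedge\mathsf H\neg\psi,\qquad\psi\vee\mathsf F\psi.$$

In row $0$, prefix the same formula by $[i]$.

Suppose $\xi$ expresses $x\le u$, and let $c\ge0$. Since $0\le u\le k$, the formula $\mathsf H^c\xi$ expresses $x\le u+c$, and $\mathsf F^c\xi$ expresses $x\le u-c$. With negation, this covers all inequalities between $x$ and $u$.

For two such numbers $u,v$ and $c\ge0$, the inequality $u\le v+c$ holds iff every position $x\le u$ satisfies $x\le v+c$. This is expressible using $\mathsf A$. For $c<0$, the inequality is the negation of $v\le u+(-c-1)$. Quantifier elimination finishes the proof. ∎

### 5.3. Maximal unifiers

**Proposition 10.** *In $\Lambda$, every unifier $\sigma$ of a formula $\varphi$ lies below a maximal unifier.*

*Proof.* Let $\Gamma$ consist of the subformulas of $\neg\varphi$. Then $\varphi$ holds throughout row $j$ iff $l_{j,\neg\varphi}=0$. Let $X_i$ be the set of nonempty words that make $\varphi$ true throughout row $i$.

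Call $u\in X_1$ and $v\in X_2$ *compatible* if their lengths differ, or if some word $w$ makes $\varphi$ true everywhere in $(w,u,v)$. For words of equal length $k$, Lemma 8 shows that this means that some $\mathbf t_0$ with first entry $k$ satisfies

$$l_{0,\neg\varphi}=0\quad\text{and}\quad\forall x\in[1,k]\ \bigvee_aC_{0,a}(\mathbf t_0,\operatorname{tr}_1(u),\operatorname{tr}_2(v),x).\tag{6}$$

So compatibility is a definable relation between traces.

For a unifier $\tau$, let $I_i(\tau)\subseteq X_i$ be the set of words occurring in row $i$ of the models $M^\tau$. By (F1), these sets grow with $\tau$. Every member of $I_1(\tau)$ is compatible with every member of $I_2(\tau)$, because the side rows of $M$ can be chosen independently. Put

$$
\begin{aligned}
B_2&=\{v\in X_2: v\text{ is compatible with every }u\in I_1(\sigma)\},\\
B_1&=\{u\in X_1: u\text{ is compatible with every }v\in B_2\}.
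\end{aligned}
$$

Then $I_i(\sigma)\subseteq B_i$ for both $i$.

The set of traces of words in $I_1(\sigma)$ is definable. Indeed, take the definable set of all row-1 traces for the subformulas of $\sigma(\neg\varphi)$, and project it to $k$ and the entries for $\sigma\psi$ with $\psi\in\Gamma$. It follows that membership in $B_2$, and then membership in $B_1$, is a definable condition on the trace. By Lemma 9, there is a formula $\beta_i$ that is true throughout row $i$ if its word is in $B_i$, and false throughout that row otherwise.

We now repair an arbitrary model in two steps. Both substitutions move only the variables $p$ of $\varphi$.

*Step 1: the side rows.* Obtain $\gamma_p$ from $\sigma(p)$ by replacing all variables by $\top$. Put

$$\kappa=e_0\vee(e_1\wedge\beta_1)\vee(e_2\wedge\beta_2),\qquad\theta_1(p)=(\kappa\wedge p)\vee(\neg\kappa\wedge\gamma_p).$$

This keeps the word in row $i$ if it belongs to $B_i$. Otherwise it replaces that word by one in $I_i(\sigma)\subseteq B_i$.

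*Step 2: row $0$.* Fix an order on the letters. For compatible side words of length $k$, choose the lexicographically least $\mathbf t_0$ satisfying (6). At each position, choose the least letter $a$ for which $C_{0,a}$ holds. By Lemma 8, the resulting word makes $\varphi$ true throughout row $0$.

The condition "the letter chosen at $x$ makes $p$ true" is definable in $(\mathbf t_1,\mathbf t_2,x)$. By Lemma 9, some formula $\eta_p$ expresses it in row $0$. Put

$$\kappa'=\neg e_0\vee\mathsf A\varphi,\qquad\theta_2(p)=(\kappa'\wedge p)\vee(\neg\kappa'\wedge\eta_p).$$

Let $\theta=\theta_1\theta_2$. The side words of $M^{\theta_1}$ lie in $B_1$ and $B_2$, so they are compatible. Hence $M^\theta=(M^{\theta_1})^{\theta_2}$ satisfies $\varphi$ everywhere. Thus $\theta$ is a unifier, and $I_i(\theta)=B_i$.

Moreover, $\theta$ fixes every model in which $\varphi$ holds everywhere and the side words lie in $B_1$ and $B_2$. By (F2), every unifier $\tau$ satisfies

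$$I_1(\tau)\subseteq B_1\ \text{ and }\ I_2(\tau)\subseteq B_2\quad\Longrightarrow\quad\tau\le\theta.\tag{7}$$

In particular, $\sigma\le\theta$.

Finally, suppose $\theta\le\tau$ for a unifier $\tau$. Then $B_i\subseteq I_i(\tau)$. Each word in $I_2(\tau)$ is compatible with all of $I_1(\sigma)$, so it lies in $B_2$. Each word in $I_1(\tau)$ is compatible with all of $B_2$, so it lies in $B_1$. By (7), $\tau\le\theta$. Hence $\theta$ is maximal. ∎

### 5.4. Proof of Theorem B

By Propositions 7 and 10, it remains to find a formula with no finite complete set of unifiers. Take

$$\chi=\bigwedge_{i=1,2}\bigl((p\to[i]p)\wedge(\neg p\to[i]\neg p)\bigr).$$

This formula holds everywhere in a model on $\mathfrak F_k$ iff $p$ has the same truth value at all points.

Let $\tau$ unify $\chi$. The constant value of $\tau(p)$ in a model is determined by row $1$ alone, and also by row $2$ alone. Since these rows can be varied independently, the value depends only on $k$. Call it $g_\tau(k)$. By (F1), $\sigma\le\tau$ implies $g_\sigma=g_\tau$.

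For each $n$, the substitution $p\mapsto\mathsf E\mathsf P^n\top$ unifies $\chi$, and its value is true exactly when $k>n$. These unifiers have pairwise different functions $g$, so no unifier lies above two of them. Every complete set for $\chi$ is therefore infinite, and $\Lambda$ is infinitary. ∎

## References

1. F. Baader, O. Fernández Gil, *The unification type of an equational theory may depend on the instantiation preorder: from results for single theories to results for classes of theories*, arXiv:2601.08710 (2026).
2. L. D. Beklemishev, *On the unification problem for GLP*, arXiv:2404.04893 (2024).
3. P. Blackburn, M. de Rijke, Y. Venema, *Modal Logic*, Cambridge University Press, 2001.
4. G. Boolos, *The Logic of Provability*, Cambridge University Press, 1993.
5. J. R. Büchi, *On a decision method in restricted second order arithmetic*, in: Logic, Methodology and Philosophy of Science, Stanford University Press, 1962, 1–11.
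6. W. Dzik, S. Kost, P. Wojtylak, *Unification types and union splittings in intermediate logics*, arXiv:2205.10644 (2022).
7. H. B. Enderton, *A Mathematical Introduction to Logic*, 2nd ed., Academic Press, 2001.
8. S. Ghilardi, *Unification in intuitionistic logic*, J. Symbolic Logic 64 (1999), 859–880.
9. S. Ghilardi, *Best solving modal equations*, Ann. Pure Appl. Logic 102 (2000), 183–198.
10. S. Ghilardi, *Unification, finite duality and projectivity in varieties of Heyting algebras*, Ann. Pure Appl. Logic 127 (2004), 99–115.
11. E. Jeřábek, *Blending margins: the modal logic K has nullary unification type*, J. Logic Comput. 25 (2015), 1231–1240.
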